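\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathsf{S}^{d-1}}
\newcommand{\NE}{\mathsf{N}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\out}{\mathrm{out}}
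\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nonexpansive directions in minimal shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $d\geq2$, a set of unit vectors is the set of outward normals of the nonexpansive half-spaces of an infinite minimal $\Z^d$-shift of finite type if and only if it is effectively closed and its convex hull contains the origin. The shift can be chosen aperiodic and uniquely ergodic. In particular, the sets of nonexpansive directions of minimal aperiodic Wang shifts are exactly the nonempty effectively closed sets. Moreover, we construct one shift of finite type whose minimal subshifts realize every closed set of unit vectors with the origin in its convex hull. This answers a question of Donoso, Maass and Petite. We finish with two undecidability results and some open questions.
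\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{Wang tile} is a unit square with a color on each edge. Given finitely many of them, the tilings of the plane by their translates in which adjacent colors match form a \emph{Wang shift}. Up to conjugacy, Wang shifts are the two-dimensional shifts of finite type (SFTs). Berger \cite{Ber66} found the first nonempty Wang shift without periodic tilings, and Jeandel and Rao \cite{JR21} found one with 11 tiles, which is the least possible number. Labb\'e \cite{Lab21} described a minimal and uniquely ergodic subshift of the Jeandel--Rao Wang shift as the coding of a toral rotation. Labb\'e, Mann and McLoud-Mann \cite{LMM22} then proved that this subshift has four nonexpansive directions, of slopes $0$, $\varphi+3$, $2-3\varphi$ and $\frac52-\varphi$, where $\varphi$ is the golden mean. Their result leads one to ask which directions local rules can produce in a minimal subshift. We answer this question in every dimension.

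\subsection*{Nonexpansive directions and half-spaces}

Let $X\subset\Acal^{\Z^d}$ be a subshift. In the terminology of Boyle and Lind \cite{BL97}, a subspace of $\R^d$ is \emph{expansive} if the configurations of $X$ are determined by their restrictions to a neighborhood of bounded thickness of that subspace. For $v$ in the unit sphere $\Sph$, put $H_v=\{\xi\in\R^d:\ip{\xi}{v}\leq0\}$, and let
\[
\NE(X)=\{v\in\Sph:\text{two distinct configurations of $X$ agree on }H_v\cap\Z^d\}.
\]
We identify $\NE(X)$ with the set of \emph{nonexpansive half-spaces} of $X$. Its elements are also called one-sided nonexpansive, or nondeterministic, directions. The hyperplane $v^\perp$ is nonexpansive if and only if $v$ or $-v$ belongs to $\NE(X)$ \cite[Lemma 2.9]{ELMW01}. The set $\NE(X)$ is a conjugacy invariant, see \cite[\S2.3]{LMM22}. It is used in work on Nivat's conjecture \cite{CK15} and on homomorphisms of substitutive subshifts \cite{Cab21}.

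The orientation carries information. In the Penrose and Jeandel--Rao tilings, nonexpansive directions come from \emph{Conway worms}, that is, from pairs of distinct tilings which agree outside a strip. Both normals of the strip then belong to $\NE(X)$. For Ledrappier's subshift, on the other hand, $\NE(X)$ consists of the three outward normals of a triangle.

\subsection*{The realization problem}

Boyle and Lind proved that the nonexpansive hyperplanes of an infinite subshift form a nonempty closed set, and asked which sets occur. In the plane they realized every closed set of at least two lines, and Hochman \cite{Hoc11} realized single lines. Both constructions reach larger sets by taking unions of subshifts, and Hochman asked what can be done with minimal ones \cite[\S1]{Hoc11}. For two-dimensional SFTs the problem was raised by Boyle \cite[11.2]{Boy08}. It was solved by Zinoviadis, in joint work with Guillon \cite{Zin16}: the sets of lines which occur are the effectively closed ones. That theorem is planar, concerns unoriented lines, and does not assert minimality.

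For half-spaces there is a further restriction. Donoso, Maass and Petite proved that $0\in\conv\NE(X)$ whenever $X$ is infinite \cite[Corollary 5.6]{DMP22}. They asked whether every closed subset of $\Sph$ with this property comes from some $\Z^d$-action \cite[Question 5.7]{DMP22}.

\subsection*{Main results}

A set $N\subset\Sph$ is \emph{effectively closed} if some algorithm enumerates open balls $O_1,O_2,\dots$ of $\R^d$, with rational centers and radii, such that $N=\Sph\setminus\bigcup_iO_i$. A nonempty subshift is \emph{aperiodic} if the shift action on it is free, and \emph{strictly ergodic} if it is minimal and uniquely ergodic.

\begin{maintheorem}\label{thm:A}
Let $d\geq2$ and $N\subset\Sph$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $N=\NE(X)$ for an infinite $\Z^d$-shift of finite type $X$;
\item $N=\NE(X)$ for an aperiodic and strictly ergodic $\Z^d$-shift of finite type $X$;
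\item $N$ is effectively closed and $0\in\conv N$.
\end{enumerate}
\end{maintheorem}

Call a set of lines through the origin of $\R^2$ effectively closed if the set of their unit normals is. Applying Theorem~\ref{thm:A} to that set of normals gives the following.

\begin{corollary}\label{cor:wang}
A set of lines is the set of nonexpansive directions of a minimal aperiodic Wang shift if and only if it is nonempty and effectively closed.
\end{corollary}

For instance, a minimal aperiodic Wang shift can have the line of slope $\pi$ as its only nonexpansive direction. The orientations can be prescribed too. Choose one normal to each of the four Jeandel--Rao directions so that the origin lies in their convex hull. Theorem~\ref{thm:A} gives a minimal aperiodic Wang shift with the same four slopes and with no Conway worm.

The second result drops the computability assumption and gives a positive answer to the question of Donoso, Maass and Petite. All the examples obey one set of local rules.

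\begin{maintheorem}\label{thm:B}
For every $d\geq2$ there is a $\Z^d$-shift of finite type which is a disjoint union of aperiodic strictly ergodic subshifts, such that every closed set $N\subset\Sph$ with $0\in\conv N$ equals $\NE(X)$ for one of these subshifts $X$.
\end{maintheorem}

We use three ideas from earlier work. The first is a hierarchy of SFTs in which each level simulates the next, following G\'acs \cite{Gac01} and Durand, Romashchenko and Shen \cite{DRS12}. The second is to locate the nonexpansive directions more precisely at each level, as in \cite{Hoc11,Zin16}. The third is to obtain minimality by exhibiting all locally correct patterns in reserved slots, which is due to Durand and Romashchenko \cite{DR21}.

The new ingredient is the geometry of the simulation. In \cite{Hoc11,Zin16} it is carried out by reversible one-dimensional cellular automata. Ours has no time axis. Each simulated bit is written throughout a large ball from which convex holes have been removed, and the faces of the holes have normals close to $N$. Suppose that a half-space sweeps through $\Z^d$ in a direction far from $N$. Each copy of the bit that it meets is close to an earlier copy, except where the half-space enters the ball. There the bit is recomputed from other bits. The holes are arranged on many scales, so that each position lies in a hole for almost all the bits. This keeps the alphabet finite.

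\subsection*{Structure of the article}

Section~\ref{sec:prelim} gives two criteria for nonexpansiveness and the necessary conditions. Section~\ref{sec:signals} describes the data handled at one level of the hierarchy, and Section~\ref{sec:geometry} places these data in space. Section~\ref{sec:sft} defines the local rules and shows that each level simulates the next. In Section~\ref{sec:calculating} we prove strict ergodicity, compute the nonexpansive half-spaces and deduce the two theorems. Section~\ref{sec:questions} contains the undecidability results and the questions.

\section{Subshifts and nonexpansive half-spaces}\label{sec:prelim}

\subsection{Subshifts}

Throughout, $d\geq2$. The Euclidean norm is $|\cdot|$, and $B(c,r)$ is the closed ball. For a finite alphabet $\Acal$, the shift acts on $\Acal^{\Z^d}$ by $(\sigma^hx)_p=x_{p+h}$. A \emph{subshift} is a closed invariant set. It is an \emph{SFT} if it is defined by finitely many forbidden patterns. Restricting a configuration to a subset of $\R^d$ means restricting it to the integer points of that subset. We write
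\[
D(x,y)=\{p\in\Z^d:x_p\neq y_p\}.
\]

\subsection{Two criteria}

A set $E\subset\Z^d$ \emph{codes the origin} in $X$ if any two configurations of $X$ which agree on $E$ agree at $0$. In this case, $p\in D(x,y)$ implies that $p+E$ meets $D(x,y)$. The first criterion is standard.

\begin{lemma}\label{lem:coding}
We have $v\notin\NE(X)$ if and only if some finite subset of $\{q\in\Z^d:\ip qv<0\}$ codes the origin in $X$.
\end{lemma}

\begin{proof}
Given such a set $E$, we can move inside a nonempty set $D(x,y)$ by steps in $E$ until we reach $H_v$. Conversely, let $v\notin\NE(X)$ and choose $m\in\Z^d$ with $\ip mv<0$. Then $(H_v+m)\cap\Z^d$ codes the origin, and by compactness so does a finite subset of it.
\end{proof}

\begin{lemma}\label{lem:balls}
Suppose that $x_n,y_n\in X$ agree on $B(c_n,r_n)$ and differ at $p_n$, where $r_n\to\infty$ and $(p_n-c_n)/r_n\to v\in\Sph$. Then $v\in\NE(X)$.
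\end{lemma}

\begin{proof}
Otherwise, let $E$ be given by Lemma~\ref{lem:coding}. Choose $\gamma,C>0$ with $\ip qv\leq-\gamma$ and $|q|\leq C$ on $E$, and let $0<\varepsilon<\gamma/C^2$. After $\lfloor\varepsilon r_n\rfloor$ steps in $E$ from $p_n$ we reach a point $p_n'\in D(x_n,y_n)$, and
\[
\limsup_n|p'_n-c_n|^2/r_n^2\leq1-2\gamma\varepsilon+C^2\varepsilon^2<1.
\]
This contradicts the agreement on $B(c_n,r_n)$.
\end{proof}

\subsection{Necessary conditions}

The three assertions below come from \cite{BL97,ELMW01}, from \cite{DMP22} and, for lines in the plane, from \cite{Zin16}. We include the short proofs.

\begin{proposition}\label{prop:necessary}
The set $\NE(X)$ is closed. If $X$ is infinite, then $0\in\conv\NE(X)$. If $X$ is an SFT, then $\NE(X)$ is effectively closed.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coding}, $\NE(X)$ is obtained by removing from $\Sph$ the open cones $\{v:\ip qv<0\text{ for all }q\in E\}$, where $E$ ranges over the finite sets coding the origin. Hence it is closed. If $X$ is an SFT, these sets $E$ can be enumerated. Indeed, by compactness, $E$ codes the origin if and only if, on some box containing $E\cup\{0\}$, any two locally admissible patterns which agree on $E$ agree at $0$. The rational balls contained in the cones can then be enumerated too.

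Suppose that $0\notin\conv\NE(X)$, and choose $a\in\R^d$ with $\ip va>1$ for all $v\in\NE(X)$. We claim that, for all large $r$ and all $c$, agreement on $B(c,r)$ implies agreement on $B(c-a,r+1)$. Otherwise there are pairs which agree on $B(c_n,r_n)$ and differ at $p_n\in B(c_n-a,r_n+1)$, with $r_n\to\infty$. The unit vectors $v_n=(p_n-c_n)/|p_n-c_n|$ satisfy
\[
r_n+1\geq|p_n-c_n+a|\geq r_n+\ip{v_n}{a}.
\]
By Lemma~\ref{lem:balls}, a limit point $v$ of $(v_n)$ lies in $\NE(X)$, although $\ip va\leq1$. This proves the claim. Thus the pattern on one ball $B(0,r)$ determines the pattern on $B(-ka,r+k)$ for every $k\geq0$. The number of patterns on a finite support is therefore bounded independently of the support, and $X$ is finite.
\end{proof}

\section{Headers, signals and equations}\label{sec:signals}

In this section we describe what level $n$ of the hierarchy knows about level $n+1$. Positions of level $n$ are called \emph{cells}, and positions of level $n+1$ are called \emph{sites}.

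\subsection{Parameters}

Fix a power of two $K\geq1000(d+1)$. For $n\geq1$ put
\[
\delta_n=8^{-n},\qquad R_n=K8^n,\qquad \rho_n=R_{n+1}^2,\qquad \kappa_n=2^{2^{n^2}}.
\]
The alphabet of level $n$ is $\Acal_n=\{0,1\}^{\kappa_n}$, and its elements are called \emph{words}. The local rules of this level will have range $R_n$ and angular precision $\delta_n$. We omit the index $n$ when it is clear, and put
\begin{gather*}
\Theta=\kappa_{n+2},\qquad L=\Theta^3=2^\ell,\qquad s=R^d,\qquad T=(2^s\ell)^s,\qquad \chi=T^2,\\
\eta=L^{-3},\qquad b=L^4,\qquad \lambda_t=b^{-t},\qquad M=b^{T+1}.
\end{gather*}
The integer $M$ is the zoom factor: in the coordinates of the sites, the cell $p$ is located at $p/M$.

A quantity is \emph{small} if it is at most $2^{2^{O(n)}}$. The numbers $R,\rho,s,\ell,T,\chi$ and $\log M$ are small, and so is a product of a fixed number of small quantities. A small quantity is less than $\kappa_n$, and hence less than $L$, for large $n$. Since $s_{n+1}\geq2s_n$, we also have
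\begin{equation}\label{eq:chi}
\chi_n\leq T_{n+1}\leq\log_2M_{n+1}.
\end{equation}

\subsection{Headers}

Let $\Lambda_n$ be a set of rational unit vectors, computable in time $2^{O(n)}$, such that every unit vector is within $\delta/100$ of $\Lambda_n$. Such a set is obtained from rational grids by inverse stereographic projection.

\begin{definition}
A \emph{header} of level $n$ is a nonempty set $V\subset\Lambda_n$ such that the function $g(\xi)=\max_{v\in V}\ip\xi v$ satisfies $g(\xi)\geq\delta|\xi|/100$ on $\R^d$. A header $V'$ of level $n+1$ \emph{follows} $V$ if each of its points is within $\delta_n/8$ of $V$. A \emph{chain} is a sequence of headers $(V_n)$ in which $V_{n+1}$ follows $V_n$. Its \emph{limit} is the intersection of the decreasing sets $\{u\in\Sph:\dist(u,V_n)\leq\delta_n\}$.
\end{definition}

The function $g$ is convex, positively homogeneous and $1$-Lipschitz, and
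\begin{equation}\label{eq:gauge}
10(d+1)|\xi|/R\leq g(\xi)\leq|\xi|.
\end{equation}
A set $V\subset\Lambda_n$ is a header if and only if $\conv V\supset B(0,\delta/100)$. This can be decided in small time by listing the facets of $\conv V$.

\begin{lemma}\label{lem:chain}
Every closed set $N\subset\Sph$ with $0\in\conv N$ is the limit of a chain $(V_n)_{n\geq1}$. If $N$ is effectively closed, the chain can be chosen so that $V_n$ is computable in small time.
\end{lemma}

\begin{proof}
Write $N=\Sph\setminus\bigcup_iO_i$ with rational open balls $O_i$. Let $\mathcal O_n$ consist of the first $n$ balls or, in the effective case, of the balls printed during the first $n$ steps of the enumeration. Let $V_n$ be the set of $v\in\Lambda_n$ such that $B(v,\delta_n/8)$ is contained in no ball of $\mathcal O_n$. It contains every point of $\Lambda_n$ within $\delta_n/8$ of $N$.

Let $\xi$ be a unit vector. Since $0\in\conv N$, some $w\in N$ has $\ip\xi w\geq0$. The normalization $w'$ of $w+\delta\xi/20$ satisfies $|w'-w|\leq\delta/10$ and $\ip\xi{w'}\geq\delta/40$. A point $v\in\Lambda_n$ within $\delta/100$ of $w'$ then belongs to $V_n$, and $\ip\xi v\geq\delta/100$. So $V_n$ is a header.

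If $v'\in V_{n+1}$ and $v\in\Lambda_n$ is within $\delta_n/100$ of $v'$, then $B(v,\delta_n/8)\supset B(v',\delta_{n+1}/8)$, so $v\in V_n$. Thus $(V_n)$ is a chain. Its limit contains $N$. If $u\in O_i$, then $B(u,2\delta_n)\subset O_i\in\mathcal O_n$ for large $n$, so $u$ is not in the limit.
\end{proof}

The construction depends on two pieces of data. The first is a family $\Hcal$ of \emph{allowed} headers, in which membership can be decided in small time. The second is a binary string $e$, to be chosen in Section~\ref{sec:program}. From now on we assume that $n\geq n_0$, where $n_0$ is large enough in terms of $d$, $\Hcal$ and $e$. None of the definitions or algorithms below refers to $n_0$.

\subsection{Signals and equations}

Fix a universal Turing machine $\mathsf U$ with a single one-sided tape. On input $(e,w)$ it runs the program $e$ on $(e,w)$, with polynomial slowdown. Let $\Gamma\supset\{0,1\}$ be the finite set of possible contents of a tape square, including the state if the head is there. The content of a square is a fixed function of the previous contents of that square and its neighbors. A halted machine keeps its configuration.

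Fix a header $V$ of level $n$. A vector $k\in\Z^d$ is \emph{good} if
\[
\rho-2d\leq|k|\leq\rho+2d\qquad\text{and}\qquad\dist(k/|k|,V)\geq\delta/4.
\]
Let $y\in\Acal_{n+1}^{\Z^d}$. At each site $z$ we run $\mathsf U$ on the input made of $(e,n,V)$ followed by the words $y_{z+q}$, $|q|\leq\rho-4d$, in lexicographic order. We record the first $\Theta$ squares at times $0,\dots,\Theta$, treating the other squares as blank. The machine is expected to halt on square $0$. It should leave on squares $1,2,\dots$ a verdict bit, followed by one word of $\Acal_{n+1}$ for each good vector.

We number the quantities involved by \emph{types}, which are integers in $[0,L)$. The \emph{memory types} are the integers $0\leq i<\kappa_{n+1}$. The \emph{gate type} of square $i$ at time $t$ is $(t+1)\Theta+i$. A \emph{signal} is a pair $(m,j)$ consisting of a site and a type. Its value $f_j(m)$ is bit $j$ of $y_m$ for a memory type. For a gate type it is the corresponding content of the tape at the site $m$. We consider three kinds of \emph{equations} between signals.

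\begin{itemize}
\item Each gate signal $(z,j)$ has a \emph{gate equation}. At time $0$ it says that $f_j(z)$ equals a constant, or equals a memory value $f_i(z+q)$ with $|q|\leq\rho-4d$. At later times it expresses $f_j(z)$ through at most three gate values $f_{j'}(z)$ with $j'<j$.
\item The \emph{acceptance equation} of $z$ says that the verdict bit at $z$, at time $\Theta$, equals $1$.
\item The \emph{output equations} of $z$ are $f_i(z+k)=f_{\out(k,i)}(z)$, for $k$ good and $i$ a memory type. Here $\out(k,i)$ is the gate type, at time $\Theta$, of bit $i$ of the word returned for $k$.
\end{itemize}

The gate equations determine all values from $y$, while the other equations may fail. Each equation has one signal on its left side, and involves at least one gate signal. Let $C(j)$ consist of $j$ and of the types which occur on the right side of an equation whose left side has type $j$. This set has $2^{O(n)}$ elements. Given $(e,n,V)$ and $j$ in binary, we can list $C(j)$ and these equations in small time. This takes only arithmetic on indices; the machine is not run.

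\section{Spreading the signals in space}\label{sec:geometry}

In this section we decide which signals are written in which cells. We keep the header $V$ and its function $g$ fixed.

\subsection{Spheres and holes}

Put
\[
r_j=\rho+1-\frac{2j+1}{2L}\ \text{ for memory types},\qquad r_j=d+1-\frac{2j+1}{2L}\ \text{ for gate types}.
\]
These radii lie in $(\rho,\rho+1)$ and $(d,d+1)$ respectively, and any two differ by at least $1/L$. The \emph{sphere} of the signal $(m,j)$ is the boundary of $B(m,r_j)$. The number $4L^2r_j^2$ is an odd integer, so $r_j^2$ is at distance at least $1/(4L^2)$ from $\Z$. Since $4L^2(2\rho+3)\leq L^3$, it follows that
\begin{equation}\label{eq:avoid}
\text{every sphere is at distance at least $\eta$ from $\Z^d$.}
\end{equation}

Let $\Sigma=\{0,\dots,R-1\}^d$, a set of $s$ elements, and view types as binary strings of length $\ell$. A \emph{test} consists of positions $i_1,\dots,i_s\in\{1,\dots,\ell\}$ and strings $w_\alpha\in\{0,1\}^s$ for $\alpha\in\Sigma$. It maps $j$ to the lexicographically first $\alpha$ with $w_\alpha=j_{i_1}\cdots j_{i_s}$, and to $0$ if there is none. There are $T$ tests. We number them $\tau_1,\dots,\tau_T$ so that $\tau_1$ is identically $0$. The tests form a perfect hash family:
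\begin{equation}\label{eq:hash}
\text{any $s$ distinct strings are mapped onto $\Sigma$ by some test.}
\end{equation}
Indeed, $s$ distinct strings can be told apart by $s-1$ positions, since each new position can be chosen to split a class of strings not yet distinguished.

Put $\theta_j=d+j/L$. For $1\leq t\leq T$, a \emph{body} of type $j$ and \emph{rank} $t$ is an open convex set
\[
\{\xi\in\R^d:g(\xi-c)<\theta_j\lambda_t\}\qquad\text{with center }c\in\lambda_t(\tau_t(j)+R\Z^d).
\]
By \eqref{eq:gauge}, it contains the open ball of radius $d\lambda_t$ about $c$ and lies in $B(c,R\lambda_t/10)$. We call it \emph{regular} if
\begin{enumerate}[(H1)]
\item $g(c-c')\geq\theta_j\lambda_{t'}+R\lambda_t$ for the center $c'$ of every body of type $j$ and rank $t'<t$, and
\item $c$ is at distance at least $\eta$ from the sphere of every signal $(m,j')$ with $j\in C(j')$.
\end{enumerate}
Each site $z$ is the center of a body of rank $1$ of every type. These bodies increase with the type, and they are regular by \eqref{eq:avoid}. Those of types $\chi-1$ and $\chi$ are called the \emph{core} and the \emph{court} of $z$. The memory types $j<\chi$ are called \emph{control types}.

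\begin{definition}
The \emph{holes} of type $j$ are the regular bodies of type $j$, with one exception. If $j$ is a control type, the body of rank $1$ centered at a site $z$ is replaced by the smaller set $\{\xi:g(\xi-z)<\rho^2/M\}$, called the \emph{slot} of $z$.

The type $j$ is \emph{visible} at $\xi$ if $\xi$ lies in no hole of type $j$. The signal $(m,j)$ is \emph{shown} at the cell $p$ if $|p/M-m|\leq r_j$ and $j$ is visible at $p/M$.
\end{definition}

Since $R$ divides $b$, the picture is invariant under $\Z^d$. Thus $(m,j)$ is shown at $p$ if and only if $(m+z,j)$ is shown at $p+Mz$. We say that a cell $p$ lies in a hole, a core or a court when $p/M$ does.

\begin{lemma}\label{lem:separation}
The holes have the following properties.
\begin{enumerate}[\rm(i)]
\item Two holes of the same type are more than $10R/M$ apart.
\item If $j\in C(j')$, the holes of type $j$ are more than $10R/M$ away from the spheres of type $j'$.
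\item Only control types are visible in a court, and no type is visible in a slot. All control types are visible at the points of $B(z,R\rho^2/M)$ outside the slot of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two bodies of type $j$ and rank $t$ are at least $0.8R\lambda_t$ apart. By (H1), a regular body of rank $t$ is at least $0.9R\lambda_t$ away from the bodies of the same type and of lower rank. Since $\lambda_t\geq b/M$, this gives (i). By (H2), the distance in (ii) is at least $\eta-R\lambda_1/10>10R/M$.

The court of $z$ lies in a hole of every type $j\geq\chi$. The ball $B(z,R\rho^2/M)$ contains the slot and lies in the body of rank $1$ centered at $z$ of each type. That body meets no other regular body of its type. This gives (iii).
\end{proof}

\subsection{Few types are visible}

\begin{lemma}\label{lem:few}
At most $2^{O(n)}T$ types are visible at a cell outside the cores, and at most $\chi$ at a cell in a core. Given $(e,n,V)$ and $p\in[0,M)^d$, the signals shown at $p$ can be listed in small time.
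\end{lemma}

\begin{proof}
Let $\xi=p/M$ lie outside the cores, and let $\alpha_t(\xi)\in\Sigma$ be the residue of $\lfloor\xi/\lambda_t\rfloor$ modulo $R$. We claim that a type $j$ visible at $\xi$ satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $\tau_t(j)\neq\alpha_t(\xi)$ for all $t$;
\item $|g(\xi-c)-\theta_j\lambda_t|\leq2R\lambda_{t+1}$ for some $1\leq t\leq T$ and $c\in\lambda_t\Z^d$;
\item $\xi$ is within $2\eta$ of the sphere of a signal $(m,j')$ with $j\in C(j')$.
\end{enumerate}
If $\tau_t(j)=\alpha_t(\xi)$, then $\lambda_t\lfloor\xi/\lambda_t\rfloor$ is the center of a body of type $j$, and this body contains $\xi$ because $\sqrt d<d$. So if (a) fails, we may choose a body of type $j$ containing $\xi$, of least rank $t_0$. Let $c_0$ be its center. A regular body is a hole or lies in a core, so this body is not regular. If (H2) fails, then (c) holds. Suppose that (H1) fails for a body of rank $t<t_0$ and center $c$. That body does not contain $\xi$, and so
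\[
\theta_j\lambda_t\leq g(\xi-c)\leq g(c_0-c)+|\xi-c_0|\leq\theta_j\lambda_t+2R\lambda_{t_0}.
\]
This gives (b), and the claim follows.

By \eqref{eq:hash}, fewer than $s$ strings satisfy (a). To list them, say that a prefix \emph{survives} if it satisfies (a) for all tests whose positions lie within the prefix. The proof of \eqref{eq:hash} shows that fewer than $s$ prefixes of each positive length survive. Prefixes of survivors survive, so we find all solutions of (a) by extending the survivors one bit at a time.

In (b), the point $c$ is within $R\lambda_t$ of $\xi$ by \eqref{eq:gauge}. Each pair $(t,c)$ gives at most one type, since $4R/b<1/L$. Hence at most $T(2R+1)^d$ types satisfy (b). In (c), the site $m$ is within $\rho+2$ of $\xi$. Each $m$ gives at most one $j'$, since $4\eta<1/L$. Hence $2^{O(n)}$ types satisfy (c). This proves the first bound. The second follows from Lemma~\ref{lem:separation}(iii).

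The candidates given by (a), (b) and (c), together with the control types, can be listed in small time. For each candidate, at most $T$ bodies contain $\xi$. To check (H1) for one of them, only the centers $c'$ within $R\lambda_{t'}$ of its center matter, by \eqref{eq:gauge}. To check (H2), we list the nearby spheres as in (c). All these operations are on rational numbers of small bit length.
\end{proof}

A cell is \emph{vacant} if it lies outside the cores and no type is visible at it. The next lemma is needed only for unique ergodicity.

\begin{lemma}\label{lem:density}
The proportion of cells of $[0,M)^d$ which are not vacant is at most $1/L$.
\end{lemma}

\begin{proof}
Choose $p$ uniformly and let $\xi=p/M$. The residue $\alpha_t(\xi)$ depends only on the $t$-th digits in base $b$ of the coordinates of $\xi$. So these residues are independent and uniform on $\Sigma$. Since $T\geq3s\ell$, some type satisfies (a) with probability at most $L(1-1/s)^T\leq L^{-2}$.

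If $\xi$ satisfies (b) or (c), then every point of $\xi+[0,1/M)^d$ satisfies the same condition with the factor $2$ replaced by $3$. If $\xi$ lies in a core, this cube lies within $R\lambda_1$ of a site. We bound the volumes in $\R^d/\Z^d$ of these three enlarged sets. For each $(t,j)$, condition (b) describes $\lambda_t^{-d}$ shells, each of volume at most $2^{O(n)}\lambda_t^d/b$. The three volumes are thus at most $2^{O(n)}TL/b$, $2^{O(n)}L\eta$ and $(2R/b)^d$. Each is at most a small multiple of $L^{-2}$, which proves the lemma.
\end{proof}

\subsection{The cells which show a signal}

An \emph{$R$-path} is a finite sequence of cells whose steps have length at most $R$.

\begin{lemma}\label{lem:connected}
Let $B$ be a ball of radius greater than $R$. Let $O_1,\dots,O_r$ be open convex subsets of $B$, at distance greater than $R$ from each other and from $\partial B$. Then any two integer points of $B\setminus\bigcup_iO_i$ are joined by an $R$-path in this set.
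\end{lemma}

\begin{proof}
Let $G$ be the set of points of $B$ at distance at least $d$ from $\partial B$ and from every $O_i$. The $d$-neighborhoods of the $O_i$ are disjoint convex bodies, and their boundaries are connected because $d\geq2$. A segment between two points of $G$ can be rerouted along these boundaries, so $G$ is path connected. Every point of $B\setminus\bigcup_iO_i$ is within $d$ of $G$: move it towards the center of $B$, or along the normal of a hyperplane which separates it from the nearby $O_i$. Finally, an integer point nearest to a point of $G$ lies in $B\setminus\bigcup_iO_i$. Rounding a path in $G$ gives the result.
\end{proof}

The \emph{rim} of $(m,j)$ is the set of cells $p$ with $r_j-R/M<|p/M-m|\leq r_j$. It contains two cells at distance at least $M$.

\begin{lemma}\label{lem:rim}
A signal $(m,j)$ is shown at every cell $p$ of its rim, and all types of $C(j)$ are visible at the cells of $B(p,R)$. If $j$ is a gate type, the signals on the right side of its gate equation are shown throughout $B(p,R)$. Any two cells which show a signal are joined by an $R$-path of cells which show it.
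\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:separation}(ii), as $j\in C(j)$. Let $j$ be a gate type and $p'\in B(p,R)$. For a gate type $j'<j$ we have $|p'/M-m|\leq r_j+R/M\leq r_{j'}$. For $|q|\leq\rho-4d$ we have $|p'/M-m-q|\leq d+2+\rho-4d\leq\rho$. This proves the second assertion. The third follows from Lemmas~\ref{lem:separation} and~\ref{lem:connected}.
\end{proof}

\subsection{Recovering a signal from one side}

For $u\in\Sph$, let
\[
E(u)=E_n(u)=\{q\in\Z^d:|q|\leq R,\ \ip qu\leq-10d\}.
\]

\begin{lemma}\label{lem:escape}
Suppose that $\dist(u,V)\geq\delta$.
\begin{enumerate}[\rm(i)]
\item If $w\in\Sph$ and $\dist(w,V)\leq\delta/2$, then $\ip qw\geq1$ for some $q\in E(u)$.
\item If a cell $p$ lies outside a given hole, then so does $p+q$ for some $q\in E(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vector $a=(w-u)/|w-u|$ satisfies $\ip aw=-\ip au=|w-u|/2\geq\delta/4$. Since $R\delta/8\geq125d$, an integer point $q$ nearest to $Ra/2$ satisfies (i). For (ii), write the hole as $\{\xi:g(\xi-c)<r\}$. Some $v\in V$ satisfies $\ip{p/M-c}{v}\geq r$, and we apply (i) with $w=v$.
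\end{proof}

The next proposition is the reason for the choice of balls and holes.

\begin{proposition}\label{prop:recovery}
Suppose that $\dist(u,V)\geq\delta$ and that $(m,j)$ is shown at $p$. Then there is $q\in E(u)$ such that either $(m,j)$ is shown at $p+q$, or $(m,j)$ is the left side of an equation whose other signals are all shown both at $p$ and at $p+q$.
\end{proposition}

\begin{proof}
The set $E(u)$ is nonempty by Lemma~\ref{lem:escape}(i). Put $\xi=p/M$. If $p$ is not on the rim, then $B(\xi,R/M)$ lies in $B(m,r_j)$ and meets at most one hole of type $j$. By Lemma~\ref{lem:escape}(ii), the signal is shown at $p+q$ for some $q\in E(u)$. If $p$ is on the rim and $j$ is a gate type, we use the gate equation and Lemma~\ref{lem:rim}.

Now let $p$ be on the rim and let $j$ be a memory type. Put $z=\lfloor\xi\rfloor$ and $k=m-z$, so that $\bigl||k|-\rho\bigr|\leq1+\sqrt d\leq2d$. If $k$ is good, we use the equation $f_j(m)=f_{\out(k,j)}(z)$. Its right side is shown throughout $B(p,R)$, because $\out(k,j)\in C(j)$ and $\sqrt d+R/M\leq d$.

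If $k$ is not good, put $w=(m-\xi)/|m-\xi|$. We have $\bigl|w-k/|k|\bigr|\leq2\sqrt d/|k|\leq\delta/4$, so $\dist(w,V)\leq\delta/2$. Choose $q\in E(u)$ with $\ip qw\geq1$. Then
\[
|m-\xi-q/M|^2\leq|m-\xi|^2-2|m-\xi|/M+R^2/M^2\leq r_j^2.
\]
The type $j$ is visible at $p+q$ by Lemma~\ref{lem:rim}, so $(m,j)$ is shown there.
\end{proof}

\section{A hierarchy of shifts of finite type}\label{sec:sft}

We now turn the picture of Section~\ref{sec:geometry} into local rules. We first leave the slots empty and then fill them.

\subsection{Consistent configurations}

A word of $\Acal_n$ is \emph{well formed} if it lists the following data and is padded with zeros:
\begin{itemize}
\item an \emph{address} $a\in\{0,\dots,M-1\}^d$, each coordinate being written on $\log_2M$ bits, least significant bit first;
\item a header $V\in\Hcal$ of level $n$;
\item a value for each signal shown at the cell $a$ for this header, taken in $\{0,1\}$ for a memory signal and in $\Gamma$ for a gate signal.
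\end{itemize}
By Lemma~\ref{lem:few} these data have small length, so they fit. We use a fixed order and encoding, so that they determine the word. By periodicity, a word with address $a$ can be read as a list of values for the signals shown at any cell congruent to $a$ modulo $M$.

\begin{definition}
A pattern $x$ is \emph{consistent} at $p$ if the following conditions hold.
\begin{enumerate}[(C1)]
\item The words on $B(p,R)$ are well formed and have the same header. If $a$ is the address of $x_p$, the address of $x_{p+q}$ is $a+q$ modulo $M$.
\item For $|q|\leq R$, the words $x_p$ and $x_{p+q}$ give the same value to each signal shown both at $a$ and at $a+q$.
\item The values in $x_p$ satisfy every equation whose signals are all shown at $a$.
\end{enumerate}
\end{definition}

Let $V\in\Hcal$ and $y\in\Acal_{n+1}^{\Z^d}$. We define $\Phi^0_V(y)\in\Acal_n^{\Z^d}$ by giving the cell $p$ the address $p\bmod M$, the header $V$, and the values determined by $y$ for the signals shown at $p$.

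\begin{lemma}\label{lem:plain}
The configuration $\Phi_V^0(y)$ is consistent at $p$ if the acceptance and output equations of all sites within $d+1$ of $p/M$ hold. Conversely, a configuration which is consistent everywhere equals $\sigma^h\Phi_V^0(y)$ for some $h$, $V$ and $y$ such that all acceptance equations hold.
\end{lemma}

\begin{proof}
For the first assertion, only the acceptance and output equations in (C3) need checking. Such an equation of the site $z$ involves a gate signal of $z$, which is shown only within $d+1$ of $z$.

Let $x$ be consistent everywhere. By (C1) it has a single header $V$, and after a shift each cell $p$ has address $p\bmod M$. By (C2) and Lemma~\ref{lem:rim}, each signal has one value at all the cells which show it. The memory values define $y$. Each gate equation and each acceptance equation has all its signals shown on the rim of its left side, so it holds by (C3). Hence all values are those determined by $y$.
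\end{proof}

\subsection{Filling the slots}

For a given header, define the sets of cells
\[
\Scal=\{p\in\Z^d:g(p)<\rho^2\},\qquad Q=B(0,R\rho^2)\cap\Z^d,\qquad\Fcal=Q\setminus\Scal.
\]
Thus $Mz+\Scal$ is the set of cells of the slot of $z$, and we call $Mz+\Fcal$ its \emph{frame}. Both lie in the core of $z$. The set $\Scal$ contains the cells with $|p|<\rho^2$ and lies in $B(0,R\rho^2/10)$. In particular, if a ball of radius $R$ meets $\Scal$, then all its cells lie in $Q$. By Lemma~\ref{lem:connected}, any two cells of $\Fcal$ are joined by an $R$-path in $\Fcal$.

The \emph{key} of the site $z$ is the string $f_0(z)\cdots f_{\chi-1}(z)$, that is, the first $\chi$ bits of $y_z$. By Lemma~\ref{lem:separation}(iii), it is shown at every cell of the frame of $z$. A \emph{frame word} is a well-formed word whose address is congruent modulo $M$ to some $a\in\Fcal$. A frame word placed at a cell $p$ \emph{announces} the slot $p-a+\Scal$, with center $p-a$, together with a header and a key.

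\begin{definition}
A \emph{sample} for the header $V$ is a pattern on $Q$ made of well-formed words with header $V$ and addresses $a+q\bmod M$, $q\in Q$, which is consistent at each cell of $\Scal$, and for which no cell of $a+Q$ lies in a core.
\end{definition}

A sample is described by $a$ and by the values it contains. By Lemma~\ref{lem:few}, this takes at most $2^{O(n)}T\ell<\chi$ bits. The \emph{code} of a sample is the string of length $\chi$ made of the bit $1$, this description, and zeros.

We associate with each key a pattern on $\Scal$, its \emph{filling}. If the key is the code of a sample, the filling is the restriction of that sample to $\Scal$. Otherwise it is the \emph{empty filling}, whose word at $q$ has address $q\bmod M$, header $V$ and no values. We will use two properties of fillings:
\begin{equation}\label{eq:filling}
\parbox{0.82\linewidth}{a filling contains no frame word, and it extends to a pattern on $Q$ which is consistent at each cell of $\Scal$.}
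\end{equation}
For a sample, both follow from the definition. For the empty filling, give the value $0$ to all signals shown in $Q$. They are memory signals, so (C3) is void.

Let $\Phi_V(y)$ be obtained from $\Phi^0_V(y)$ by writing in each slot the filling of its key. We have $\Phi_V\circ\sigma^z=\sigma^{Mz}\circ\Phi_V$. The frame words of $\Phi_V(y)$ are exactly those at the cells $p\in M\Z^d+\Fcal$, and their addresses are $p\bmod M$.

\begin{definition}
A pattern $x$ is \emph{valid} at $p$ if the following conditions hold.
\begin{enumerate}[(V1)]
\item If $B(p,R)$ contains no frame word, then $x$ is consistent at $p$.
\item For each frame word in $B(p,R)$, the pattern $x$ agrees with the filling of the announced key on the part of $B(p,R)$ which lies in the announced slot. Moreover, $x$ becomes consistent at $p$ when this filling is replaced by the empty one.
\end{enumerate}
We let $\Omega_n$ be the SFT of the configurations in $\Acal_n^{\Z^d}$ which are valid everywhere.
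\end{definition}

\begin{lemma}\label{lem:slots}
If $\Phi^0_V(y)$ is consistent at $p$, then $\Phi_V(y)$ is valid at $p$. Conversely, every $x\in\Omega_n$ equals $\sigma^h\Phi_V(y)$ for some $h$, $V$ and $y$ such that all acceptance equations hold.
\end{lemma}

\begin{proof}
If $B(p,R)$ meets a frame, then the only slot it can meet is the one inside this frame, and (V2) holds. Otherwise its cells either avoid all slots or lie in one slot. In the last case (V1) follows from \eqref{eq:filling}.

Now let $x\in\Omega_n$, and suppose that a frame word announces a slot with center $c$. Apply (V2) along $R$-paths in $c+\Fcal$. Every cell $p\in c+\Fcal$ then carries a frame word with address $p-c$ modulo $M$, and with the same header and key. Suppose that two distinct centers $c,c'$ satisfy $|c-c'|\leq R\rho^2$. Since $d\geq2$, some point is at distance $R\rho^2/2$ from both. A cell nearest to it lies in both frames, which gives $c\equiv c'$ modulo $M$, a contradiction. Hence a ball of radius $R$ meets at most one announced slot.

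Let $x^0$ be obtained from $x$ by writing the empty filling in every announced slot. We check that $x^0$ is consistent at each cell $p$. If $B(p,R)$ meets no announced slot, this follows from (V1) or (V2). If all its cells lie in one, it follows from \eqref{eq:filling}. In the remaining case, $B(p,R)$ contains a frame word which announces the slot it meets, and (V2) applies.

By Lemma~\ref{lem:plain} we may assume, after a shift, that $x^0=\Phi^0_V(y)$ and that all acceptance equations hold. A center has address $0$ in $x^0$, so it lies in $M\Z^d$. Conversely, the frame words of $x^0$ were already in $x$. So the announced slots are exactly the sets $Mz+\Scal$, with the keys given by $y$. It follows that $x=\Phi_V(y)$ outside the slots, and that $x$ has no frame word inside a slot.

It remains to compare $x$ and $\Phi_V(y)$ on a slot, say $\Scal$. Call $p\in\Scal$ \emph{deep} if all cells of $B(p,R)$ lie in $\Scal$. By (V2), the two configurations agree at the cells of $\Scal$ which are not deep. At deep cells both are consistent. Walking along a coordinate axis from a deep cell to the first cell which is not deep shows that their headers and addresses agree. Write these addresses as $a+p\bmod M$.

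Consider a signal shown at $a+p$, with $p$ deep. Its rim does not fit in $a+\Scal$. So, by Lemma~\ref{lem:rim}, an $R$-path of cells showing the signal leads from $a+p$ out of $a+\Scal$. Translate this path by $-a$ and stop it at its first cell which is not deep. That cell lies in $\Scal$. By (C2), the value of the signal is constant along the path in each of the two configurations. The two values agree at the end of the path, hence at $p$.
\end{proof}

In particular, each configuration of $\Omega_n$ has a single header. We write $\Omega_n(V)$ for the set of those with header $V$.

\subsection{Checking and decoding}

\begin{lemma}\label{lem:algorithms}
There are two algorithms which take $e$ and $n$ as part of their input and run in time polynomial in $\kappa_n$.
\begin{enumerate}[\rm(i)]
\item \textsc{Check} decides whether a pattern on $B(0,R)$ is valid at $0$.
\item \textsc{Decode} receives the restriction of a pattern $x$ to a set of cells $F\subset B(0,R)$ and returns a word. This word is $x_0$ whenever $x$ is valid at $0$ and $F\supset E(u)$ for some unit vector $u$ at distance at least $\delta$ from the header of $x_0$.
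\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:few}, well-formedness and consistency can be tested within the stated time. Hence we can recognize the codes of samples and compute fillings. This gives (i).

For (ii), we first describe a \emph{basic procedure}, which is correct when $x$ is consistent at $0$. Any known word gives the header and the address $a$ of $x_0$. List the signals shown at $a$. If such a signal is shown at $a+q$ for some $q\in F$, copy its value. Otherwise look for an equation which has this signal as its left side, and whose other signals are shown both at $a$ and at $a+q$ for some $q\in F$. Evaluate its right side. By Proposition~\ref{prop:recovery}, one of the two searches succeeds. By (C2) and (C3), the value found is the one in $x_0$.

Suppose that a known word is a frame word. If $0$ lies in the announced slot, \textsc{Decode} returns the corresponding word of the filling. If not, it writes the empty filling on the known cells of this slot and applies the basic procedure. The result is correct by (V2).

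If no known word is a frame word, \textsc{Decode} applies the basic procedure directly. By (V1) and (V2), $x$ is consistent at $0$ unless a frame word of $B(0,R)$ announces a slot which meets $B(0,R)$. In that case, (V2) shows that all cells of the ball outside this slot carry frame words. So $F$ lies in the slot, and by Lemma~\ref{lem:escape}(ii) so does $0$. Thus $x$ agrees with a filling on $F\cup\{0\}$, and the basic procedure is correct by \eqref{eq:filling}.

On other inputs, the algorithm returns the zero word if one of its steps fails. The time bound holds in all cases.
\end{proof}

\subsection{The program}\label{sec:program}

Consider the following program. Its input consists of a string $e$, an integer $n$, a header $V$ of level $n$, and words $y_q\in\Acal_{n+1}$ for $|q|\leq\rho_n-4d$.
\begin{enumerate}[(1)]
\item Run \textsc{Check} with parameters $e$ and $n+1$. Return the verdict $1$ if $y$ is valid at $0$ and the header of $y_0$ follows $V$. Otherwise return the verdict $0$.
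\item For each good vector $k$, return the result of \textsc{Decode}, with parameters $e$ and $n+1$, on the input words located in $B(k,R_{n+1})$, translated by $-k$.
\end{enumerate}
This program uses $e$ only to write down the constants in gate equations, and never executes it. Its running time is polynomial in $\kappa_{n+1}$. We now take $e$ to be the code of this program. Since $\Theta=\kappa_{n+1}^{2^{2n+3}}$, for $n\geq n_0$ the input fits on $\Theta$ squares and the machine $\mathsf U$ halts in fewer than $\Theta$ steps, whatever the words $y_q$ are. We fix $n_0$ accordingly.

\begin{proposition}\label{prop:simulation}
Let $n\geq n_0$ and let $V\in\Hcal$ be a header of level $n$.
\begin{enumerate}[\rm(i)]
\item If $y$ is valid, with a header which follows $V$, at all sites within $2\rho$ of $p/M$, then $\Phi_V(y)$ is valid at $p$.
\item For all $y$ and $y'$, each of the sets $D(y,y')$ and $M^{-1}D(\Phi_V(y),\Phi_V(y'))$ lies in the $2\rho$-neighborhood of the other.
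\item The set $\Omega_n(V)$ consists of the configurations $x=\sigma^h\Phi_V(y)$, where $h\in\{0,\dots,M-1\}^d$ and $y\in\Omega_{n+1}$ has a header which follows $V$. The pair $(h,y)$ is unique and depends continuously on $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $z$ be a site within $d+1$ of $p/M$. Its acceptance equation holds by step (1). Let $k$ be good and put $u=k/|k|$. The site $z+k$ is within $2\rho$ of $p/M$, so $y$ is valid there. The distance from $u$ to the header of $y_{z+k}$ is at least $\delta_n/4-\delta_n/8=\delta_{n+1}$. For $q\in E_{n+1}(u)$ we have $|q|^2\leq\rho$, and so
\[
|k+q|^2\leq|k|^2-20d|k|+\rho\leq(|k|-6d)^2\leq(\rho-4d)^2.
\]
Thus the words on $z+k+E_{n+1}(u)$ are part of the input at $z$. By Lemma~\ref{lem:algorithms}, step (2) returns $y_{z+k}$, so the output equations of $z$ hold. We conclude by Lemmas~\ref{lem:plain} and~\ref{lem:slots}.

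(ii) The word $\Phi_V(y)_p$ depends only on the sites within $\rho+1$ of $p/M$. Conversely, each bit of $y_m$ is shown at a cell $p$ with $|p/M-m|\leq\rho+1$. Such a cell is not in a slot, so it is not overwritten.

(iii) These configurations belong to $\Omega_n(V)$ by (i). The converse follows from Lemma~\ref{lem:slots} and step (1). Any frame word of $x$ determines $h$, and $y$ is then determined locally by (ii).
\end{proof}

We call $y$ the \emph{parent} of $x$.

\section{Calculating the nonexpansive half-spaces}\label{sec:calculating}

The headers of a configuration of $\Omega_{n_0}$ and of its successive parents form a chain. In this section we fix a chain $(V_n)_{n\geq n_0}$ in $\Hcal$ and study the configurations which have this chain.

Let $X_n$ be the set of $x\in\Omega_n(V_n)$ whose successive parents have headers $V_{n+1},V_{n+2},\dots$, and write $\Phi_n=\Phi_{V_n}$. By Proposition~\ref{prop:simulation}, $X_n$ is a subshift and $X_n=\bigcup_h\sigma^h\Phi_n(X_{n+1})$. Put
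\[
X=X_{n_0},\qquad\Psi_n=\Phi_{n_0}\circ\dots\circ\Phi_{n-1},\qquad P_n=M_{n_0}\cdots M_{n-1}.
\]
Every $x\in X$ has a unique expression
\begin{equation}\label{eq:decomposition}
x=\sigma^{h_n}\Psi_n(y),\qquad h_n\in\{0,\dots,P_n-1\}^d,\quad y\in X_n.
\end{equation}
Since $\rho_{n+1}=64\rho_n$, Proposition~\ref{prop:simulation}(ii) gives by induction that, for all $y,y'\in X_n$,
\begin{equation}\label{eq:hausdorff}
\text{each of $D(y,y')$ and $P_n^{-1}D(\Psi_n(y),\Psi_n(y'))$ lies in the $\tfrac12\rho_n$-neighborhood of the other.}
\end{equation}

\subsection{Strict ergodicity}

\begin{lemma}\label{lem:nonempty}
The subshift $X$ is nonempty and aperiodic.
\end{lemma}

\begin{proof}
Let $r=\rho_n^2/2$. The image under $\Phi_n$ of the configuration of zero words has empty slots, so it is valid on $B(0,r)$. For $n_0\leq k<n$ we have $M_k(r-2\rho_k)\geq r$. Applying Proposition~\ref{prop:simulation}(i) repeatedly gives a configuration of level $k$, with header $V_k$, which is valid on $B(0,r)$. Letting $n\to\infty$ shows that $\Omega_k(V_k)\neq\varnothing$ for every $k\geq n_0$. So the configurations of $\Omega_{n_0}$ whose chain begins with $V_{n_0},\dots,V_k$ form a nonempty compact set. These sets decrease to $X$.

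By the uniqueness in \eqref{eq:decomposition}, a period of a configuration of $X$ lies in $P_n\Z^d$ for every $n$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:keys}
Every string of length $\chi_n$ occurs as a key in every $y\in X_{n+1}$. If $y,y'\in X_{n+1}$, the pattern of addresses of $y$ on any ball of radius $2\rho_n$ also occurs in $y'$.
\end{lemma}

\begin{proof}
By \eqref{eq:chi}, the key at $z$ is the residue modulo $2^{\chi_n}$ of the first coordinate of the address of $y_z$. Some line parallel to the first axis avoids the slots of $y$, and all residues occur along it.

A ball of radius $2\rho_n$ meets at most one slot of $y$. The addresses on it depend only on its position relative to the lattice of slots and on the key of that slot. By the first assertion at the next level, every such key occurs in the parent of $y'$.
\end{proof}

\begin{proposition}\label{prop:minimal}
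The subshift $X$ is minimal.
\end{proposition}

\begin{proof}
Let $y,y'\in X_{n+1}$, and put $x=\Phi_n(y)$ and $x'=\Phi_n(y')$. We show that the pattern of $x$ on $B(p,\rho_n)$ occurs in $x'$, for every cell $p$.

Suppose first that $p+Q$ meets no core. Then $x$ has no frame word on $p+Q$, and by (V1) its pattern there is a sample. The code of this sample is a key of $y'$. So the pattern of $x$ on $p+\Scal$ fills a slot of $x'$, and $p+\Scal$ contains the cells of $B(p,\rho_n)$.

Suppose now that $p+Q$ meets the core of $z$. Since $2R\rho^2/M<\lambda_1/L$, it lies in the court of $z$, where only control types are visible. The pattern of $x$ on $p+Q$, including any filling, is therefore determined by $p-Mz$ and by the keys of $y$ on $B(z,2\rho_n)$. These keys are determined by the addresses of $y$. By Lemma~\ref{lem:keys}, the same pattern occurs in $x'$.

Thus all configurations of $X_n$ contain the same patterns of radius $\rho_n$. By \eqref{eq:decomposition} and \eqref{eq:hausdorff}, a pattern of radius $P_n$ in $X$ is determined by a position modulo $P_n$ and by one pattern of radius $\rho_n$ in $X_n$. It therefore occurs in every configuration of $X$.
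\end{proof}

\begin{proposition}\label{prop:ergodic}
The subshift $X$ is uniquely ergodic.
\end{proposition}

\begin{proof}
By \eqref{eq:decomposition}, the map $\pi(x)=(h_n)_n$ is a factor map onto the odometer $G=\varprojlim\Z^d/P_n\Z^d$. Write $h_{n+1}=h_n+P_na_n$ with $a_n\in\{0,\dots,M_n-1\}^d$. Then $x=\sigma^{h_n}\Psi_n(\sigma^{a_n}\Phi_n(y))$ for some $y\in X_{n+1}$. By \eqref{eq:hausdorff}, $x_0$ is determined by $h_n$ and by the words of $\Phi_n(y)$ on $B(a_n,\rho_n)$. If all cells of this ball are vacant, these words do not depend on $y$, so $\pi(x)$ determines $x_0$.

Under the Haar measure of $G$, the vector $a_n$ is uniformly distributed. By Lemma~\ref{lem:density}, the ball contains a cell which is not vacant with probability at most $(2\rho_n+1)^d/L_n$, which tends to $0$. So $x_0$ is constant on almost every fiber of $\pi$. By shift invariance, almost every fiber is a single point. An invariant probability measure on $X$ projects to the Haar measure, and is therefore unique.
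\end{proof}

\subsection{The nonexpansive half-spaces of $X$}

\begin{proposition}\label{prop:directions}
The set $\NE(X)$ is the limit of the chain $(V_n)$.
\end{proposition}

\begin{proof}
Suppose that $u$ is not in the limit, so that $\dist(u,V_n)>\delta_n$ for some $n$. By Lemma~\ref{lem:algorithms}, $E_n(u)$ codes the origin in $X_n$. Hence $u\notin\NE(X_n)$ by Lemma~\ref{lem:coding}. Let $x,x'\in X$ agree on $H_u$. They share a frame word, so they have the same $h$ in Proposition~\ref{prop:simulation}(iii). By part (ii) of that proposition, their parents agree on a translate of $H_u$. Repeating the argument, we reach two configurations of $X_n$ which agree on a translate of $H_u$. They are equal, and so $x=x'$. Thus $u\notin\NE(X)$.

Now let $v$ be in the limit, and choose $v_n\in V_n$ with $v_n\to v$. By Lemma~\ref{lem:keys}, there are $y,y'\in X_{n+1}$ whose keys at $0$ are distinct and both begin with the bit $0$. Neither key is the code of a sample. So $\Phi_n(y)$ and $\Phi_n(y')$ agree on $\Scal$, and they differ at every cell of $\Fcal$. A cell $p_n$ nearest to $(\rho_n^2+d)v_n$ satisfies $g(p_n)\geq\ip{p_n}{v_n}\geq\rho_n^2$, so it belongs to $\Fcal$.

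By \eqref{eq:hausdorff}, the images of these two configurations under $\Psi_n$ agree on $B(0,r_n)$, where $r_n=P_n(\rho_n^2-\rho_n)$. They differ at a cell $p_n'$ within $P_n\rho_n$ of $P_np_n$. Since $p_n'/r_n\to v$, Lemma~\ref{lem:balls} gives $v\in\NE(X)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}

The two theorems correspond to two choices of the family $\Hcal$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An aperiodic subshift is infinite, so (ii) implies (i). By Proposition~\ref{prop:necessary}, (i) implies (iii). Assume (iii). By Lemma~\ref{lem:chain}, $N$ is the limit of a chain $(V_n)$ which is computable in small time. Let $\Hcal$ contain only the header $V_n$ at level $n$. Then $X=\Omega_{n_0}$, so $X$ is an SFT. It is aperiodic and strictly ergodic by Lemma~\ref{lem:nonempty} and Propositions~\ref{prop:minimal} and~\ref{prop:ergodic}. By Proposition~\ref{prop:directions}, $\NE(X)=N$.
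\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\Hcal$ be the family of all headers. The SFT $\Omega_{n_0}$ is the disjoint union of the subshifts $X$ associated with the chains $(V_n)_{n\geq n_0}$. As above, each of them is aperiodic and strictly ergodic, and $\NE(X)$ is the limit of its chain. By Lemma~\ref{lem:chain}, every closed set $N\subset\Sph$ with $0\in\conv N$ is such a limit.
\end{proof}

\section{Undecidability and related questions}\label{sec:questions}

The computation in \cite{LMM22} relies on the polygonal partition behind the Jeandel--Rao tilings. The first part of the next corollary shows that no algorithm does the same for all minimal Wang shifts. The second part extends the undecidability of the emptiness problem for planar SFTs with a single nonexpansive direction \cite{Zin16}.

\begin{corollary}\label{cor:undecidable}
The following problems are undecidable.
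\begin{enumerate}[\rm(i)]
\item Given a set of Wang tiles whose Wang shift is known to be aperiodic and strictly ergodic, decide whether the horizontal direction is expansive.
\item Fix $N$ as in Theorem~\ref{thm:A}(iii). Given a $\Z^d$-SFT $X$ which is known to be either empty, or strictly ergodic with $\NE(X)=N$, decide whether it is empty.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that the allowed headers of level $n$ depend on a Turing machine $\mu$ only through its first $n$ steps. Then $|e|=O(|\mu|)$, and for $n\geq|\mu|$ all our estimates hold with constants independent of $\mu$. We may thus take $n_0=\max(n_1,|\mu|)$ for a fixed $n_1$, and the local rules of $\Omega_{n_0}$ are computable from $\mu$.

For (i), let $N_\mu=\{(\pm1,0)\}$ if $\mu$ halts, and $N_\mu=\{(\pm1,0),(0,\pm1)\}$ otherwise. This set is effectively closed, uniformly in $\mu$. Recode the SFT of Theorem~\ref{thm:A} for $N_\mu$ as a Wang shift. Its horizontal direction is expansive if and only if $\mu$ halts.

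For (ii), take the chain $(V_n)$ of $N$, and allow $V_n$ only if $\mu$ has not halted within $n$ steps. If $\mu$ halts, then $\Omega_n$ is empty for large $n$, and so is $\Omega_{n_0}$. Otherwise $\Omega_{n_0}$ is strictly ergodic with $\NE(\Omega_{n_0})=N$.
\end{proof}

Our examples are measurably isomorphic to odometers, and their alphabets are enormous. We do not know whether these features can be avoided.

\begin{question}
Which sets $\NE(X)$ occur for minimal shifts of finite type which are topologically weakly mixing?
\end{question}

\begin{question}
What is the least number of tiles of an aperiodic Wang shift with a single nonexpansive direction? What is the least number for an aperiodic Wang shift with no Conway worm?
\end{question}

\end{document}
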